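# Low-rank approximation in input-sparsity time with overhead linear in 1/ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute a $(1+\varepsilon)$-optimal rank-$k$ Frobenius approximation of any $n\times d$ matrix $A$ in time $O(\mathrm{nnz}(A))+\tilde O((n+d)k^{\omega-1}/\varepsilon)$. The bound holds for all $k$ and $\varepsilon$ and has no additive $\mathrm{poly}(k/\varepsilon)$ term. We replace $A$ by a low-rank plus block-sparse matrix. We then find the top singular subspace of that matrix using coarser sparsifications as recursive preconditioners.

## 1. Introduction

Let $A_k$ be a best rank-$k$ approximation of $A\in\mathbb R^{n\times d}$, and let $T=\|A-A_k\|_F^2$. We seek a rank-$k$ approximation with squared error at most $(1+\varepsilon)T$. Fix any $\omega\in(2,3]$ such that $m\times m$ matrices can be multiplied in $O(m^\omega)$ operations. By the recent preprint [O26], any $\omega>9/4$ qualifies, but we do not rely on this.

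### Previous results

Input-sparsity algorithms begin with Clarkson and Woodruff [CW13]. The best bounds of this kind that I know are:

| Source | Running time |
|---|---|
| Nelson, Nguyen [NN13], for $n=d$ | $O(\mathrm{nnz}(A))+\tilde O(nk^2+nk^{\omega-1}/\varepsilon^{\omega+1}+k^\omega/\varepsilon^{\omega+2})$ |
| Cohen, Musco, Musco [CMM17, Theorem 1], left factor only | $O(\theta^{-1}\mathrm{nnz}(A))+\tilde O(n^{1+\theta}k^2/\varepsilon^4)$ |
| Chepurko, Clarkson, Kacham, Woodruff [CCKW22], for $k=(n+d)^{\Omega(1)}$ | $O\big(\mathrm{nnz}(A)+(n+d)(k^{\omega-1}+k^{1.01})/\varepsilon+\mathrm{poly}(k/\varepsilon)\big)$ |

For positive semidefinite inputs, Bakshi, Chepurko and Woodruff [BCW20] obtain $\tilde O(n(k/\varepsilon)^{\omega-1})$ without reading all of $A$.

### The new result

In our bounds, $\tilde O$ hides only powers of $\log(k/\varepsilon)$.

**Theorem 1.** Let $1\le k\le\min(n,d)$ and $0<\varepsilon\le1/2$. Each of the following can be done with probability at least $0.9$.

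**(a)** Compute $Z\in\mathbb R^{n\times k}$ with orthonormal columns and $X\in\mathbb R^{k\times d}$ such that $\|A-ZX\|_F^2\le(1+\varepsilon)T$, in time
$$O\Big(\mathrm{nnz}(A)+\frac{(n+d)k^{\omega-1}}{\varepsilon}\Big)+\tilde O\Big(\min\Big\{n+d,\frac{k^2}{\varepsilon^2}\Big\}\frac{k^{\omega-1}}{\varepsilon}\Big).$$
In particular, the time is $O(\mathrm{nnz}(A))+\tilde O((n+d)k^{\omega-1}/\varepsilon)$.

**(b)** For any $\theta\in(0,1]$, compute $Z\in\mathbb R^{n\times k}$ with orthonormal columns such that $\|A-ZZ^\top A\|_F^2\le(1+\varepsilon)T$, in time
$$O(\theta^{-1}\mathrm{nnz}(A))+\tilde O\Big(\frac{nk^{\omega-1}}{\varepsilon}+\frac{k^{\omega+\theta}}{\varepsilon^{3+\theta}}\Big).$$

Since $k\le n$, part (b) improves the bound of [CMM17] for every shape of matrix. For $d=O(n)$, part (a) lowers their overhead from $n^{1+\theta}k^2/\varepsilon^4$ to $nk^{\omega-1}/\varepsilon$.

Part (a) replaces the $\mathrm{poly}(k/\varepsilon)$ term of [CCKW22] by a term that never exceeds their main term by more than logarithmic factors. The two bounds coincide when $n+d$ is at least a sufficiently large power of $k/\varepsilon$. The gain is in the remaining range. For example, a dense $n\times n$ matrix is now handled in $\tilde O(n^2)$ time whenever $\varepsilon\ge k^{\omega-1}/n$.

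Krylov methods use $\tilde O(k/\varepsilon^{1/3})$ matrix-vector products [BCW22]. They do not run in input-sparsity time and are incomparable with Theorem 1.

Taking $k=1$ and $\varepsilon=\gamma/\varrho$ gives the following.

**Corollary 2.** Given $\varrho\ge\|A\|_F^2/\|A\|^2$ and $\gamma\in(0,1/2]$, a unit vector $z$ with $\|A^\top z\|^2\ge(1-\gamma)\|A\|^2$ can be found with probability $0.9$ in time $O(\mathrm{nnz}(A))+\tilde O((n+d)\varrho/\gamma)$.

For square matrices, the corresponding bound of Garber et al. [G+16] is $\tilde O(\mathrm{nnz}(A)+n\varrho/\gamma^2)$.

### Method and credit

We subtract a coarse low-rank approximation from $A$ and sample blocks of the residual, each of size about $k\times k$. This gives a *proxy* described by $\tilde O((n+d)k/\varepsilon)$ numbers. Its error is small in a norm that emphasizes the large singular directions of $A$ (Lemma 6). This one bound has two consequences:

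* A near-optimal approximation of the proxy is near-optimal for $A$ (Lemma 7).
* A proxy that is $t$ times cheaper preconditions the shifted systems of the eigenproblem with condition number $O(t)$, even after deflation (Lemma 9). It is therefore needed only $O(\sqrt t)$ times, and recursion removes the polynomial iteration count.

These three lemmas are the new ingredients. I borrow the following ideas:

* entrywise sparsification [AM07], with probabilities given by a row score plus a column score [CBSW15, BJS15];
* ridge leverage scores [CMM17];
* shift-and-invert [G+16] with deflation [AL16];
* recursive Chebyshev preconditioning [ST14], used for chains of regularized systems in [DS25].

## 2. Conventions and cited tools

As in [CCKW22], we count exact real operations and charge $\tilde O(m^\omega)$ for an $m\times m$ SVD. We only need $m=\tilde O(k)$, and we make no claim about bit complexity. The input is stored sparsely and has no zero rows or columns. An algorithm that exceeds its time bound is aborted.

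Put $\kappa=k/\varepsilon$. We may assume that $\varepsilon$ is below a small constant. "W.h.p." means with failure probability at most $\kappa^{-c_0}$, where the constant $c_0$ can be made as large as needed. The letters $c_0,c_1,\dots$ denote large constants.

A scalar added to a matrix means that multiple of the identity, and $\Pi^\perp=1-\Pi$. The spectral and nuclear norms are $\|\cdot\|$ and $\|\cdot\|_*$. Eigenvalues $\lambda_i(\cdot)$ and singular values $\sigma_i$ are in decreasing order.

A *sparse sketch* has $m$ rows, split into $s$ equal bands. In each band, each column has one entry $\pm1/\sqrt s$, with independent uniform position and sign. CountSketch is the case $s=1$. We say that $S$ *embeds* a subspace if it preserves all norms in it within $1\pm\eta_0$, for a sufficiently small constant $\eta_0$.

**(F1) Embeddings.** A sparse sketch embeds a fixed $\ell$-dimensional subspace with probability $1-\beta$ in either of these settings:

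1. $m=\Theta(b\ell\log(\ell/\beta))$ and $s=\Theta(1+\log_b(\ell/\beta))$, for any $b>2$ [C16].
2. $m\ge c_1(\ell+\log(1/\beta))$ and $s=\min\{m,\Theta(\log^3(\ell/\beta))\}$ [CDD24].

**(F2) Second moments** [KN14]. A sparse sketch satisfies
$$\mathbb E\|X^\top(S^\top S-1)Y\|_F^2=O(1/m)\,\|X\|_F^2\|Y\|_F^2.$$
So does a product $S_2S_1$ of independent sparse sketches, with $m$ the smaller row count. To see this, condition on $S_1$ and use $\mathbb E\|S_1X\|_F^4=O(\|X\|_F^4)$.

**(F3) Projection costs** [CEMMP15, MM20]. Call $C$ an *$\eta$-PCP* of $A$ if $\|P^\perp C\|_F^2=(1\pm\eta)\|P^\perp A\|_F^2$ for all orthogonal projectors $P$ of rank $k$. Suppose that $S$ satisfies (F2) with $m\ge c_1k/\eta^2$. Suppose also that, with probability $0.9999$, it preserves norms in the row space of $A_k$ within $1\pm\eta/10$. Then $AS^\top$ is an $\eta$-PCP with probability $0.999$. CountSketch with $\Theta(k^2/\eta^2)$ rows qualifies.

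**(F4) Regression** [S06, CW13]. Let $Z$ have $k$ orthonormal columns. Suppose that $S$ embeds its range with probability $0.9999$ and satisfies (F2) with $m\ge c_1k/\varepsilon$. Then, with probability $0.999$,
$$\|A-Z(SZ)^+SA\|_F^2\le(1+\varepsilon)\|A-ZZ^\top A\|_F^2.$$

**(F5) Ridge sampling** [CMM17, Theorem 6]. Let $a_j$ be the columns of $A$, and let $w_j\ge a_j^\top(AA^\top+T/k)^{-1}a_j$. Sampling and rescaling $O(\varepsilon^{-2}\log(2k)\sum_jw_j)$ columns with probabilities proportional to $w_j$ gives an $\varepsilon$-PCP with probability $0.999$.

**(F6) Concentration** [T15]. Let $X_i$ be independent matrices of dimensions $\kappa^{O(1)}$ with $\|X_i\|\le h$.

* If they are positive semidefinite, then w.h.p. $\|\sum X_i\|=O(\|\mathbb E\sum X_i\|+h\log\kappa)$.
* If they have mean zero, and both $\|\sum\mathbb EX_iX_i^\top\|$ and $\|\sum\mathbb EX_i^\top X_i\|$ are at most $h^2$, then w.h.p. $\|\sum X_i\|=O(h\log\kappa)$.

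**(F7) Chebyshev iteration** (see [ST14]). Let $M,B\succ0$, with the spectrum of $BM$ in a known interval $[a,b]$, $a>0$, and let $0<\rho\le1/2$. There is an explicit polynomial $p$ of degree $O(\sqrt{b/a}\log(1/\rho))$ such that the symmetric operator $p(BM)B$ satisfies
$$(1-\rho)M^{-1}\preceq p(BM)B\preceq(1+\rho)M^{-1}.$$

Put $\alpha=(\omega-2)/2$. A *fast sketch of order* $\ell=\tilde O(k)$ is a product $S=S_2S_1$. Here $S_1$ comes from (F1.1) with $b=3\kappa^\alpha$, and $S_2$ comes from (F1.2) with $\Theta(\ell+\log\kappa)$ rows. Both use $\beta=\kappa^{-c_0}$. The matrix $S_1$ has $O(1)$ entries per column. Hence, for $X$ with $p$ columns, computing $SX$ costs
$$O(\mathrm{nnz}(X))+\tilde O(p\ell\kappa^\alpha)\le O(\mathrm{nnz}(X))+\tilde O(pk^{\omega-1}/\varepsilon).$$

**In Sections 3–6 we assume $2k<n,d\le\kappa^{O(1)}$, and write $N=n+d$ and $\sigma=\sigma_{k+1}(A)$.** The lower bound on $n,d$ is arranged by padding with zeros. Deleting the padding from an approximation increases neither its rank nor its error. Section 7 removes the upper bound.

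## 3. A coarse approximation and a block partition

Call $X$ *small* if $\|X\|^2=O(T/k)$ and $\|X\|_F^2=O(T)$. For example, $A-A_{2k}$ is small because $\sigma_{2k+1}^2\le T/k$. The next two lemmas are standard; compare [CNW16].

**Lemma 3.** If $X$ is fixed, small and of rank $\kappa^{O(1)}$, and $S$ is a fast sketch of order at least $k$, then w.h.p. $SX$ is small.

*Proof.* Split the SVD of $X$ into consecutive pieces $X_0,X_1,\dots$ of rank $k$, the last possibly smaller. W.h.p. $S$ embeds all their ranges. We have $XX^\top=\sum X_iX_i^\top$ and $\|X_i\|^2\le\|X_{i-1}\|_F^2/k$. Therefore $\|SX\|_F^2\le4\|X\|_F^2$ and
$$\|SX\|^2\le4\sum_i\|X_i\|^2\le4\big(\|X\|^2+\|X\|_F^2/k\big).\qquad\square$$

**Lemma 4.** With probability $0.998$ the following hold.

1. In time $O(\mathrm{nnz}(A)+d)+\tilde O(nk^{\omega-1}/\varepsilon)$ we obtain a number $\tau\in[T/k,3T/k]$ and a matrix $C$ with $\tilde O(k)$ columns satisfying $CC^\top\preceq O(1)(AA^\top+T/k)$. There is a matrix $Y$ with $\|Y\|_F^2\le8k$ such that $A-CY$ is small. This part needs no upper bound on $n$.
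2. In time $O(\mathrm{nnz}(A))+\tilde O(Nk^{\omega-1}/\varepsilon)$ we obtain a factored matrix $L$ of rank $\tilde O(k)$ such that $R=A-L$ is small.

*Proof.* Take a fast sketch $S$ of order $2k$, with enough rows for (F3) at $\eta=1/2$. Put $C=AS^\top$ and $\tau=2\|C-C_k\|_F^2/k$. The bounds on $\tau$ follow from (F3).

Let $V$ hold the top $2k$ right singular vectors of $A$, and let $X=A-A_{2k}$. W.h.p. $S$ embeds the range of $V$, and $XS^\top$ is small by Lemma 3. Thus
$$\|C^\top x\|\le2\|A^\top x\|+O(\sqrt{T/k})\|x\|\quad\text{for all }x.$$
The matrix $Y=(V^\top S^\top)^+V^\top$ has rank $2k$ and norm at most $2$. Moreover $A-CY=X-XS^\top Y$, which is small.

For part 2, let $Z_0$ be an orthonormal basis for the range of $C$. Then $X'=(1-Z_0Z_0^\top)A=(1-Z_0Z_0^\top)(A-CY)$ is small. Take a fresh fast sketch $S'$ of order $\max(k,\operatorname{rank}C)$, and put $L=Z_0(S'Z_0)^+S'A$. Then $R=X'-Z_0(S'Z_0)^+S'X'$ is small w.h.p. $\square$

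If $\tau=0$, then $L=A$ and we are done. Assume from now on that $\tau>0$, and set
$$\mu=\varepsilon\tau.$$

Let $Z_L$ and $Z_R$ be orthonormal bases of the column and row spaces of $L$. Define, without forming them,
$$F=\big[\,R,\ (1-Z_LZ_L^\top)A,\ \sqrt\tau Z_L\,\big],\qquad F'=\big[\,R^\top,\ (1-Z_RZ_R^\top)A^\top,\ \sqrt\tau Z_R\,\big].$$
The middle blocks are projections of $R$ and $R^\top$. So both matrices have squared spectral norm $O(\tau)$ and squared Frobenius norm $\tilde O(k\tau)$. A subscript $I$ selects the rows in $I$.

**Lemma 5.** In time $O(\mathrm{nnz}(A))+\tilde O(Nk^{\omega-1}/\varepsilon)$ we can, w.h.p., partition the rows of $A$ into groups $I$ and its columns into groups $J$, and compute numbers $a_I,b_J>0$, with the following properties. There are $\tilde O(N/k)$ groups, each of size $\tilde O(k)$, and
$$\|F_I\|^2\le a_I,\qquad\|F'_J\|^2\le b_J,\qquad\sum_Ia_I+\sum_Jb_J=\tilde O(\tau).$$

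*Proof.* We treat the rows; the columns are symmetric. Apply a fast sketch of order $1$ to all rows of $F$, using the sparse form of $A$ and the low-rank factors. This gives constant-factor overestimates $f_i$ of the squared row norms.

Raise each $f_i$ to at least $\tau/n$, and round it up to $\tau$ times an integer power of two. Then $f_i=O(\tau)$ and $\sum f_i=\tilde O(k\tau)$. The rows fall into $O(\log\kappa)$ classes according to the value of $f_i$.

For a class with $m$ rows and value $f$, assign each row independently and uniformly to one of $g=\lceil m/k\rceil$ groups. By (F6), w.h.p. each group has size $O(k+\log\kappa)$ and
$$\|F_I\|^2\le a_I:=c_2(\tau/g+f\log\kappa).$$
The $a_I$ of this class sum to at most $c_2(\tau+(m/k+1)f\log\kappa)$. Summing over the classes gives $\tilde O(\tau)$. $\square$

We radix-sort the entries of $A$ by block $(I,J)$ once, in time $O(\mathrm{nnz}(A)+N)$. Afterwards, any block of $R$ and its SVD can be computed in $\tilde O(k^\omega)$ time.

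## 4. Block-sparse proxies

Fix a sufficiently small absolute constant $c\le10^{-5}$. Let $\mu\le\delta\le\lambda\le\tau$. Let $\Pi$ and $\Pi'$ project onto the left and right singular vectors of $A$ with $\sigma_i^2>\lambda$. For $x\in\mathbb R^n$ put
$$|x|_\delta^2=\delta\|\Pi x\|^2+\lambda\|\Pi^\perp x\|^2.$$
Define $|y|_\delta$ on $\mathbb R^d$ in the same way, using $\Pi'$.

Call $A+E$ a **$(\lambda,\delta)$-proxy** if
$$|x^\top Ey|\le c\,|x|_\delta\,|y|_\delta/\sqrt\lambda\qquad\text{for all }x,y.\tag{1}$$
This implies $\|E^\top x\|\le c|x|_\delta$ and $\|Ey\|\le c|y|_\delta$, and also
$$\|E\|\le c\sqrt\lambda,\qquad\|\Pi E\|,\ \|E\Pi'\|\le c\sqrt\delta,\qquad\|\Pi E\Pi'\|\le c\delta/\sqrt\lambda.\tag{2}$$

**Lemma 6.** After Section 3, a $(\lambda,\delta)$-proxy can be built w.h.p. in time $\tilde O(Nk^{\omega-1}\tau/\delta)$. It is the sum of $L$ and a matrix with $\tilde O(Nk\tau/\delta)$ nonzeros. It and its transpose can be applied to $O(k)$ vectors in time $\tilde O(Nk^{\omega-1}\tau/\delta)$.

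*Proof.* **Construction.** Put $K=c_3\log^2\kappa$ and $h=\sqrt{\lambda/K}$. Define
$$p_I=\min\{1,Ka_I/\delta\},\qquad q_J=\min\{1,Kb_J/\delta\},\qquad p_{IJ}=1-(1-p_I)(1-q_J).$$
Select each block independently with probability $p_{IJ}$, and let $\xi_{IJ}$ be the indicator of selection. Regard the block $R_{IJ}$ as an $n\times d$ matrix supported on $I\times J$.

Call $(I,J)$ *uncertain* if $p_{IJ}<1$. For such a pair, split the SVD as $R_{IJ}=R^-_{IJ}+R^+_{IJ}$, where $R^+_{IJ}$ contains the singular values exceeding $hp_{IJ}$. For the other pairs put $R^-_{IJ}=R_{IJ}$. The proxy is
$$A+E=L+\sum_{I,J}\frac{\xi_{IJ}}{p_{IJ}}R^-_{IJ}.$$

**Cost.** The selected set is the union of two independent samples, with rates $p_I$ and $q_J$. Generate these by geometric skips along each block row and each block column, respectively. By Lemma 5, their total size is $\tilde O((N/k)\tau/\delta)$ in expectation, and hence w.h.p. Forming a selected block, or applying it to $O(k)$ vectors, costs $\tilde O(k^\omega)$. Applying $L$ costs $\tilde O(Nk^{\omega-1})$.

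**Accuracy.** Put $W=\sqrt{\lambda/\delta}\,\Pi+\Pi^\perp$, and define $W'$ likewise. Condition (1) says exactly that $\|WEW'\|\le c\sqrt\lambda$. From here on, sums run over uncertain pairs. We have
$$E=\sum(\xi_{IJ}/p_{IJ}-1)R^-_{IJ}-\sum R^+_{IJ}.$$

We first record two estimates. The matrix $\sum R_{IJ}R_{IJ}^\top/p_{IJ}$ is block diagonal. Its block $I$ is zero if $p_I=1$, and otherwise is at most $R_IR_I^\top/p_I\preceq a_I/p_I=\delta/K$. Together with the symmetric statement, this gives
$$\sum\frac{R_{IJ}R_{IJ}^\top}{p_{IJ}}\preceq\frac\delta K,\qquad\sum\frac{R_{IJ}^\top R_{IJ}}{p_{IJ}}\preceq\frac\delta K.\tag{3}$$

Next, let $U\Sigma V^\top$ be the part of the SVD of $A$ with $\sigma_i^2>\lambda$. Then
$$U=Z_LZ_L^\top U+(1-Z_LZ_L^\top)AV\Sigma^{-1},$$
so $\|U_I\|\le\sqrt{a_I/\tau}+\sqrt{a_I/\lambda}\le2\sqrt{a_I/\lambda}$. An uncertain pair has $a_I,b_J\le\delta$. For such a pair, therefore,
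$$\|W_I\|\le1+\sqrt{\lambda/\delta}\,\|U_I\|\le3,\qquad\text{and likewise}\qquad\|W'_J\|\le3.\tag{4}$$

The matrices $X_{IJ}=(\xi_{IJ}/p_{IJ}-1)WR^-_{IJ}W'$ are independent and have mean zero. By (4), their norms are at most $9h$. By (4) and (3),
$$\sum\mathbb EX_{IJ}X_{IJ}^\top\preceq9\,W\Big(\sum\frac{R_{IJ}R_{IJ}^\top}{p_{IJ}}\Big)W\preceq\frac{9\lambda}K=9h^2.$$
The other variance is bounded in the same way. Thus (F6) gives $\|\sum X_{IJ}\|=O(h\log\kappa)$ w.h.p.

All nonzero singular values of $R^+_{IJ}$ exceed $hp_{IJ}$. Expanding in its SVD gives
$$|x^\top R^+_{IJ}y|\le\frac{\|R_{IJ}^\top x\|\,\|R_{IJ}y\|}{hp_{IJ}}.$$
By Cauchy–Schwarz and (3), $\|\sum R^+_{IJ}\|\le\delta/(Kh)$. Hence $\|W(\sum R^+_{IJ})W'\|\le\lambda/(Kh)=h$.

Altogether $\|WEW'\|=O(h\log\kappa)$, which is at most $c\sqrt\lambda$ when $c_3$ is large. $\square$

## 5. It suffices to approximate a proxy

Call $\lambda\in[\mu,\tau]$ *admissible* if
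$$\min\{\sigma^2,T/k\}\le20\lambda,\qquad\text{and either }\lambda=\mu\text{ or }\lambda\le\sigma^2/4.$$

**Lemma 7.** Let $\lambda$ be admissible, and let $\tilde A=A+E$ be a $(\lambda,\mu)$-proxy. Suppose that $\hat A$ has rank at most $k$ and $\|\tilde A-\hat A\|_F^2\le\|\tilde A-A_k\|_F^2+\eta$. Then
$$\|A-\hat A\|_F^2\le T+2\eta+k\mu.$$

*Proof.* Put $\Delta=\|A-\hat A\|_F^2-T\ge0$ and $D=\hat A-A_k$. Expanding the hypothesis gives $\Delta\le\eta+2\langle E,D\rangle$. Since $c$ is small, it suffices to prove
$$\langle E,D\rangle\le O(c)(k\mu+\Delta).\tag{5}$$

Let $u_1,\dots,u_n$ be a full basis of left singular vectors of $A$, with $\sigma_i=0$ beyond the rank. Let $P_*$ project onto the first $k$ of them. Let $P$ be a rank-$k$ orthogonal projector with $P\hat A=\hat A$.

Put $z_i=\|(P-P_*)u_i\|^2$. This equals $1-u_i^\top Pu_i$ for $i\le k$ and $u_i^\top Pu_i$ for $i>k$. Hence $\sum_{i\le k}z_i=\sum_{i>k}z_i\le k$. By Pythagoras,
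$$\Delta=\|\hat A-PA\|_F^2+\operatorname{tr}\big((P_*-P)AA^\top\big)=\|\hat A-PA\|_F^2+\sum_i|\sigma_i^2-\sigma^2|z_i.\tag{6}$$

From $D=(\hat A-PA)+(P-P_*)A$ we get
$$\|D\|_F^2\le2\|\hat A-PA\|_F^2+2\sum_i\sigma_i^2z_i\le2\Delta+4k\sigma^2.$$
The triangle inequality also gives $\|D\|_F^2\le2\Delta+4T$. So, by admissibility,
$$\|D\|_F^2\le2\Delta+80k\lambda.\tag{7}$$
The rank of $D$ is at most $2k$. If $\lambda=\mu$, then $\langle E,D\rangle\le c\sqrt{2k\mu}\,\|D\|_F$, and (5) follows.

Now suppose that $\lambda\le\sigma^2/4$. Whenever $\sigma_i^2\le\lambda$, we have $\sigma_i^2\le|\sigma_i^2-\sigma^2|$. The same decomposition of $D$, together with (6), gives the first bound below. The transposed argument gives the second:
$$\|D\Pi'^\perp\|_F^2\le2\Delta,\qquad\|\Pi^\perp D\|_F^2\le2\Delta.\tag{8}$$

Let $D_0=\Pi^\perp D\Pi'^\perp$ have compact SVD $U_0\Sigma_0V_0^\top$, and put $X=(\sigma/2)U_0V_0^\top$. The matrix $A+X$ is the orthogonal direct sum of $\Pi A\Pi'$ and $\Pi^\perp A\Pi'^\perp+X$. The first summand contains the top $k+1$ singular directions of $A$. The second has norm at most $\sqrt\lambda+\sigma/2\le\sigma$.

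Thus $A_k$ is also a best rank-$k$ approximation of $A+X$. Expanding $\|A+X-\hat A\|_F^2\ge\|A+X-A_k\|_F^2$ gives
$$\Delta\ge2\langle X,D\rangle=\sigma\|D_0\|_*.\tag{9}$$

Finally, (2) and (7)–(9) give
$$\begin{aligned}
\langle E,D\rangle&=\langle\Pi E\Pi',D\rangle+\langle\Pi E,D\Pi'^\perp\rangle+\langle E\Pi',\Pi^\perp D\rangle+\langle E,D_0\rangle\\
&\le\frac{c\mu}{\sqrt\lambda}\sqrt{2k(2\Delta+80k\lambda)}+4c\sqrt{k\mu\Delta}+\frac{c\sqrt\lambda}{\sigma}\Delta.
\end{aligned}$$
Since $\mu\le\lambda\le\sigma^2/4$, this proves (5). $\square$

## 6. Finding the top subspace of a proxy

### 6.1 Subspace iteration

We need randomized subspace iteration [HMT11] in a backward-error form.

**Lemma 8.** Let $B\succ0$ act on a subspace of $\mathbb R^n$ whose complement has a known orthonormal basis of at most $k$ vectors. Let $r\le2k$ be less than the dimension of the subspace, and let $\kappa^{-O(1)}\le\rho\le1$. Using $O(\log\kappa)$ products of $B$ with $r+1$ vectors, and $\tilde O(nk^{\omega-1})$ other operations, we obtain a number $\nu$, an $(r+1)$-dimensional subspace $\mathcal Y$, and a matrix $Q$ with at most $r$ orthonormal columns. W.h.p.:

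1. $0.9\lambda_{r+1}(B)\le\nu\le\lambda_{r+1}(B)$, and $x^\top Bx\ge\nu\|x\|^2$ on $\mathcal Y$.
2. There is a symmetric $B'$ with $\|B'-B\|\le\rho\nu$ such that the columns of $Q$ form an eigenbasis, in decreasing order, for the eigenvalues of $B'$ exceeding $4\nu$.

*Proof.* Let $\mathcal Y$ be the range of $B^q\Omega$, where $\Omega$ has $r+1$ standard Gaussian columns. Let $\Psi$ project onto $\mathcal Y$. Diagonalize the compression of $B$ to $\mathcal Y$ to get its Ritz values and vectors. Let $\nu$ be the smallest Ritz value, and let $Q$ hold the Ritz vectors with values above $4\nu$. The upper bound on $\nu$ is interlacing.

Scale so that $\lambda_{r+1}(B)=1$. In an eigenbasis write $B=B_1\oplus B_2$, where $B_1\succeq1$ has size $r+1$ and $B_2\preceq1$. Split $\Omega$ accordingly. Standard Gaussian estimates give $\Gamma:=\|\Omega_2\Omega_1^{-1}\|\le\kappa^{O(1)}$ w.h.p. Also
$$\mathcal Y=\{(u,\ B_2^q\Omega_2\Omega_1^{-1}B_1^{-q}u)\}.$$
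Choose $q=O(\log\kappa)$ so that $0.95^q\Gamma\le0.1$ and $\xi:=1.5^{1-q}\Gamma\le\rho/10$.

A unit vector of $\mathcal Y$ has a component of norm at most $0.1$ in the eigenspaces below $0.95$. Hence $\nu\ge0.95\cdot0.99\ge0.9$, proving part 1.

Let $P_-$ project onto the eigenspaces of $B$ with eigenvalues at most $1.5$. Put $B_-=BP_-$ and $B_+=B-B_-$. The description of $\mathcal Y$ gives $\|\Psi^\perp B_+\|\le\xi$.

Let $\bar Q$ hold the Ritz vectors with values above $2\nu$, and let $\Theta\succeq1.8$ be the diagonal matrix of those values. From $\Psi B\bar Q=\bar Q\Theta$ and $P_-B_+=0$ we get
$$P_-\bar Q\Theta=-P_-\Psi^\perp B_+\bar Q+P_-\Psi B_-P_-\bar Q.$$
Thus $1.8\|P_-\bar Q\|\le\xi+1.5\|P_-\bar Q\|$, so $\|P_-\bar Q\|\le4\xi$. It follows that
$$\|B\bar Q-\bar Q\Theta\|=\|\Psi^\perp B\bar Q\|\le7\xi\le\rho\nu.$$

Let $B'$ be $B$ with the blocks between $\operatorname{range}\bar Q$ and its complement set to zero. Then $\|B'-B\|\le\rho\nu$.

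For $x\perp\bar Q$, the vector $\Psi x$ has Rayleigh quotient at most $2\nu$. The vector $\Psi^\perp x$ has Rayleigh quotient at most $1.5+\xi\le2\nu$. Since $B\succ0$, we get $x^\top Bx\le4\nu\|x\|^2$. So all eigenvalues of $B'$ above $4\nu$ belong to $\Theta$, proving part 2. $\square$

**Choosing $\lambda$.** Build a $(\mu,\mu)$-proxy $\bar A$. By (2), $\bar\sigma=\sigma_{k+1}(\bar A)$ satisfies $|\bar\sigma-\sigma|\le c\sqrt\mu$. Apply Lemma 8 to $\bar A\bar A^\top+\mu$ with $r=k$, and set
$$\lambda=\max\{\mu,\min\{\nu/9,\tau\}\}.$$
This value is admissible:

* If $\nu/9\ge\tau$, then $T/k\le\lambda$. Otherwise $\sigma^2\le2(\bar\sigma^2+\mu)\le2\nu/0.9\le20\lambda$.
* If $\lambda>\mu$, then $9\lambda\le\nu\le\bar\sigma^2+\lambda$, so $\sigma\ge(\sqrt8-c)\sqrt\lambda\ge2\sqrt\lambda$.

### 6.2 A chain of preconditioners

Let $t$ be a large constant, fixed below. Put $\delta_i=t^i\mu$, and let $i_*$ be the largest $i$ with $\delta_i\le\lambda$. Then $i_*=O(\log(1/\varepsilon))$.

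With fresh randomness, build a $(\lambda,\delta_i)$-proxy $\tilde A_i=A+E_i$ for each $0\le i\le i_*$. This costs $\tilde O(Nk^{\omega-1}/\varepsilon)$. Condition on all of them satisfying (1), and set
$$H=\tilde A_0\tilde A_0^\top.$$

For a subspace $\mathcal V$, write $P_{\mathcal V}$ for its projector and $H_{\mathcal V}$ for the compression of $H$ to it. Our subspaces have codimension at most $k$ and are stored through an orthonormal basis of the complement. Call $(\mathcal V,s)$ *valid* if
$$2\lambda\le s\le100\lambda,\qquad M:=s-H_{\mathcal V}\succeq\mu,\qquad\|P_{\mathcal V}^\perp Hx\|\le\mu\|x\|\ \text{ for all }x\in\mathcal V.$$
The next lemma is deterministic, so it applies to adaptively chosen pairs.

**Lemma 9.** For a valid pair, the operator $M_i=s+\delta_i-(\tilde A_i\tilde A_i^\top)_{\mathcal V}$ satisfies
$$\tfrac12(M+\delta_i)\preceq M_i\preceq\tfrac32(M+\delta_i).$$

*Proof.* Fix $x\in\mathcal V$. Put $y=A^\top x$ and $z=\|\Pi^\perp x\|$. We have
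$$\|y\|\le\|\tilde A_0^\top x\|+\|E_0^\top x\|\le11\sqrt\lambda\|x\|,\qquad\|\Pi'^\perp y\|\le\sqrt\lambda\,z.$$
For every $\delta\in[\mu,\lambda]$, both $\delta\|x\|^2$ and $\lambda z^2$ are at most $|x|_\delta^2$. Therefore
$$|y|_\delta\le12\sqrt\lambda\,|x|_\delta.\tag{10}$$
By (1),
$$\big|\|\tilde A_i^\top x\|^2-\|y\|^2\big|\le2|x^\top E_iy|+\|E_i^\top x\|^2\le25c\,|x|_{\delta_i}^2.$$
Using this at levels $i$ and $0$ gives
$$\big|\|\tilde A_i^\top x\|^2-x^\top Hx\big|\le50c\,(\delta_i\|x\|^2+\lambda z^2).\tag{11}$$

It remains to bound $z$. Put $e=\sqrt{\lambda\,x^\top Mx}$. On the range of $\Pi^\perp$ we have $s-AA^\top\succeq\lambda$. Hence
$$\lambda z\le\|\Pi^\perp(s-AA^\top)x\|\le\|(s-H)x\|+\|\Pi^\perp(H-AA^\top)x\|.$$
Since $\mu\preceq M\preceq100\lambda$, the first term is at most $\|Mx\|+\mu\|x\|\le11e$. By (1), (2) and (10), the second is at most
$$\|\Pi^\perp AE_0^\top x\|+\|E_0y\|+\|E_0E_0^\top x\|\le14c\sqrt\lambda\,|x|_\mu\le14c(e+\lambda z).$$
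As $14c\le1/2$, we obtain $\lambda z\le23e$, that is, $\lambda z^2\le529\,x^\top Mx$.

Since $c\le10^{-5}$, the right side of (11) is at most $\frac12x^\top(M+\delta_i)x$. $\square$

**Lemma 10.** For a valid pair and $\kappa^{-O(1)}\le\rho\le1/2$, there is a symmetric linear operator $B$ on $\mathcal V$ with
$$(1-\rho)M^{-1}\preceq B\preceq(1+\rho)M^{-1}$$
that can be applied to $O(k)$ vectors in time $\tilde O(Nk^{\omega-1}/\varepsilon)$.

*Proof.* Start with $B_{i_*+1}=1/(100\lambda)$. For $i=i_*,\dots,0$ we construct $B_i$ with $\frac12M_i^{-1}\preceq B_i\preceq\frac32M_i^{-1}$.

Lemma 9 gives $\lambda/(2t)\preceq M_{i_*}\preceq152\lambda$. For $i<i_*$, it gives $M_{i+1}/(3t)\preceq M_i\preceq3M_{i+1}$. In both cases the spectrum of $B_{i+1}M_i$ lies in $[1/(200t),5]$.

By (F7), we obtain $B_i$ from $O(\sqrt t)$ applications of $M_i$ and $B_{i+1}$. The implied constant is absolute, so we can fix $t$ such that this number is at most $t$.

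One application of $B_0$ then makes at most $t^{i+1}$ applications of $M_i$. By Lemma 6, each costs
$$\tilde O(Nk^{\omega-1}\tau/\delta_i)=\tilde O\big(Nk^{\omega-1}/(\varepsilon t^i)\big).$$
Since $\delta_i\le\tau$, this also covers vector additions and projection onto $\mathcal V$. Every level therefore costs $\tilde O(Nk^{\omega-1}/\varepsilon)$, and there are $O(\log\kappa)$ levels.

Finally, $M_0=M+\mu$ and $M\succeq\mu$, so the spectrum of $B_0M$ lies in $[1/4,3/2]$. One more use of (F7), with degree $O(\log\kappa)$, gives $B$. $\square$

### 6.3 Shifting and deflating

Let $\Phi_r(\cdot)$ denote the sum of the $r$ largest eigenvalues.

**Lemma 11.** In time $\tilde O(Nk^{\omega-1}/\varepsilon)$ we can find, w.h.p., a matrix $Z$ with $k$ orthonormal columns such that $\operatorname{tr}(Z^\top HZ)\ge\Phi_k(H)-90k\mu$.

*Proof.* We build $Z$ in rounds. At any time, $\mathcal V$ is the orthogonal complement of the columns chosen so far, and $r$ is the number of columns still missing. We stop if $r=0$.

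We show below that there are at most $n_*=O(\log(1/\varepsilon))$ rounds. Put $\zeta=\mu/n_*$, and define $\rho$ by $6\rho(100\lambda)^2/\mu=\zeta$. Since $1\le\lambda/\mu\le1/\varepsilon$, we have $\kappa^{-O(1)}\le\rho\le10^{-4}$.

Call the addition of $j\le r$ columns $Q$ *sound* if they are eigenvectors for the $j$ largest eigenvalues of some symmetric $H'$ on $\mathcal V$ with $\|H'-H_{\mathcal V}\|\le\zeta$. Let $\mathcal V'$ be the new complement. A sound addition satisfies
$$\Phi_r(H_{\mathcal V})\le\operatorname{tr}(Q^\top HQ)+\Phi_{r-j}(H_{\mathcal V'})+2k\zeta,\qquad\|Q^\top Hx\|\le\zeta\|x\|\ \ (x\in\mathcal V').\tag{12}$$
So all sound additions together lose at most $2k\mu$. They also preserve the third condition of validity, since $n_*\zeta=\mu$.

**First round.** Apply Lemma 8 to $H+\mu$ with rank parameter $2k$. We have $\sigma_{2k+1}^2(A)\le\min\{\sigma^2,T/k\}\le20\lambda$, so (2) gives $\nu\le22\lambda$.

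Add the columns of $Q$, keeping only the first $k$ if there are more. This is sound with $H'=B'-\mu$. If columns are still missing, then $H_{\mathcal V}\preceq4\nu-\mu+\zeta\le88\lambda$.

If $\lambda=\mu$, complete $Z$ arbitrarily and stop. This loses at most $88k\mu$.

Otherwise $\sigma\ge2\sqrt\lambda$, so $\lambda_{k+1}(H)\ge(2-c)^2\lambda\ge2\lambda$. By interlacing, $s\ge2\lambda$ then holds automatically whenever $s-H_{\mathcal V}\succeq0$. Set $s=100\lambda$. The pair $(\mathcal V,s)$ is valid.

**Later rounds.** Given a valid pair, apply Lemma 8 with rank parameter $r$ to the operator $B$ of Lemma 10. Put $g=1/\nu$.

*Case $g\le16\mu$.* Complete $Z$ with $r$ orthonormal vectors from $B\mathcal Y$ and stop. For $x\in\mathcal Y$ and $y=Bx$ we have $\|y\|\ge\nu\|x\|$. Since $M\preceq(1+\rho)B^{-1}$,
$$y^\top My\le2x^\top y\le2g\|y\|^2\le32\mu\|y\|^2.$$
Every new column thus has Rayleigh quotient at least $s-32\mu$ for $H$. Since $\Phi_r(H_{\mathcal V})\le rs$, the loss is at most $32k\mu$.

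*Case $g>16\mu$.* Add the columns of $Q$, possibly none, and replace $s$ by $s'=s-g/8$.

To check soundness, note that $\nu\le2/\mu$, so $\|B'-M^{-1}\|\le3\rho/\mu\le1/(2s)$. Since $M^{-1}\succeq1/s$, it follows that $B'\succeq1/(2s)$ and
$$\|B'^{-1}-M\|\le\|B'^{-1}\|\,\|M^{-1}-B'\|\,\|M\|\le6\rho s^2/\mu\le\zeta.$$
So the addition is sound with $H'=s-B'^{-1}$.

On $\mathcal V'$ we have $B'\preceq4\nu$, and hence $H_{\mathcal V'}\preceq s-g/4+\zeta$. Thus $s'-H_{\mathcal V'}\succeq g/8-\zeta\ge\mu$, and the new pair is valid.

**Number of rounds.** Let $G=s-\lambda_{r+1}(H_{\mathcal V})$, so that $\lambda_{r+1}(M^{-1})=1/G$. Part 1 of Lemma 8 gives $0.9G\le g\le2G$.

If $j$ columns are added, interlacing gives $\lambda_{r-j+1}(H_{\mathcal V'})\ge\lambda_{r+1}(H_{\mathcal V})$. So the next value of $G$ is at most $G-g/8\le0.9G$.

Initially $G\le100\mu/\varepsilon$, and we stop at the latest when $G\le8\mu$. This gives $O(\log(1/\varepsilon))$ rounds, each of cost $\tilde O(Nk^{\omega-1}/\varepsilon)$. The total loss is at most $(2+88)k\mu$. $\square$

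**Proposition 12.** If $n,d\le\kappa^{O(1)}$, then with probability $0.99$ we can compute a factored matrix $\hat A$ of rank at most $k$ with $\|A-\hat A\|_F^2\le(1+O(\varepsilon))T$, in time $O(\mathrm{nnz}(A))+\tilde O((n+d)k^{\omega-1}/\varepsilon)$.

*Proof.* Take $\hat A=Z(Z^\top\tilde A_0)$. By Lemma 11, its squared error for $\tilde A_0$ is within $90k\mu$ of the best rank-$k$ error. Lemma 7 then gives
$$\|A-\hat A\|_F^2\le T+181k\mu\le(1+543\varepsilon)T.$$
Apart from Lemma 4, we used $O(\log\kappa)$ events, each holding w.h.p. $\square$

## 7. Proof of Theorem 1

It suffices to reach error $(1+O(\varepsilon))T$ and then rescale $\varepsilon$. Call a $k$-dimensional left or right subspace *good* for a matrix if projecting onto it gives squared error within a factor $1+O(\varepsilon)$ of the best rank-$k$ error. A good left subspace for an $\varepsilon$-PCP of a matrix is good for the matrix itself. Subspaces of dimension below $k$ are extended arbitrarily.

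**Part (a).** Let $m=\Theta(\kappa^2)$ be the CountSketch size in (F3). If $d>m$, sketch the columns of $A$ to obtain $A'$ with $m$ columns; otherwise put $A'=A$. Treat the rows of $A'$ in the same way to obtain $A''$. These steps take $O(\mathrm{nnz}(A))$ time and do not increase the number of nonzeros.

Apply Proposition 12 to $A''$, at cost
$$O(\mathrm{nnz}(A))+\tilde O\big(\min\{n+d,\kappa^2\}\,k^{\omega-1}/\varepsilon\big).$$
The row space of the result, with orthonormal basis $V$, is good for $A''$. By (F3) transposed, it is good for $A'$.

By (F4) transposed, we find $Y\in\mathbb R^{n\times k}$ such that $YV^\top$ is a $(1+O(\varepsilon))$-optimal approximation of $A'$. The range of $Y$ is good for $A'$, and hence for $A$. Let $Z$ be an orthonormal basis for it. A second use of (F4) gives $X=(SZ)^+SA$.

For these two regressions use $S=S_2S_1$ from (F1), with $\ell=k$, constant $\beta$, $b=\Theta(k^\alpha/\varepsilon)$, and $\Theta(k/\varepsilon)$ rows in $S_2$. The costs are as follows.

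* The matrix $S_1$ has $O(1)$ entries per column, so applying it costs $O(\mathrm{nnz}(A)+(n+d)k)$.
* Applying $S_2$ costs $O(k^{1+\alpha}\log^4(2k)/\varepsilon)=O(k^{\omega-1}/\varepsilon)$ for each of $O(n+d)$ vectors.
* The dense products and orthonormalizations cost $O((n+d)k^{\omega-1}/\varepsilon)+\tilde O(k^\omega)$.

This is the stated time. The failure probability is below $0.05$.

**Part (b).** We first reduce the number of columns by ridge leverage score sampling, estimating the scores as in [CMM17, Sections 5.3–5.4].

After the column CountSketch from part (a), we may assume that $d=O(\kappa^2)$. We may also assume that $\theta\ge1/\log\kappa$, since $\kappa^\theta=\Theta(1)$ at and below this value.

Compute $C$ and $\tau$ by part 1 of Lemma 4. If $\tau=0$, then $A=CY$ and $C$ has rank at most $k$, so we return its range. Otherwise put
$$v_j=(CC^\top+\tau)^{-1/2}a_j.$$
By Lemma 4, $a_j^\top(AA^\top+T/k)^{-1}a_j\le c_4\|v_j\|^2$.

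The number $\|v_j\|^2$ is the least squared norm of a solution $w$ of $[\,C,\ \sqrt\tau\,\mathrm{Id}\,]w=a_j$. The decomposition $A=CY+(A-CY)$ therefore gives
$$\sum_j\|v_j\|^2\le\|Y\|_F^2+\|A-CY\|_F^2/\tau=O(k).$$

Let $\Omega$ be a $q\times n$ standard Gaussian matrix, where $q=\lceil30/\theta\rceil=O(\log\kappa)$. Put $w_j=c_4\kappa^\theta\|\Omega v_j\|^2$. For each $j$,
$$\Pr\big[\|\Omega v_j\|^2<\kappa^{-\theta}\|v_j\|^2\big]\le\kappa^{-\theta q/2}\le\kappa^{-15}.$$
By a union bound and Markov's inequality, with probability $0.99$ all $w_j$ satisfy the hypothesis of (F5) and $\sum_jw_j=\tilde O(k\kappa^\theta)$.

A thin SVD of $C$ gives $\Omega(CC^\top+\tau)^{-1/2}$ in time $\tilde O(nk^{\omega-1})$. Multiplying by $A$ then gives all $w_j$ in time $O(\theta^{-1}\mathrm{nnz}(A))$.

By (F5), sampling $\tilde O(k\kappa^\theta/\varepsilon^2)$ columns gives an $\varepsilon$-PCP of $A$. Merge repeated columns by adding their squared weights. This preserves all projection costs and leaves at most $\mathrm{nnz}(A)$ nonzeros.

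Apply part (a) to this sample. The resulting $Z$ is good for $A$, and the additional time is
$$O(\mathrm{nnz}(A))+\tilde O\Big(\Big(n+\frac{k\kappa^\theta}{\varepsilon^2}\Big)\frac{k^{\omega-1}}\varepsilon\Big).$$
This is the stated bound, and the total failure probability is below $0.1$. $\blacksquare$
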